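\documentclass[reqno]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[left=3.2cm,right=3.2cm,top=4cm,bottom=4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PH}{\mathbb{P}_{\rm H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
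\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[A short proof of non-unique ergodicity for the 2D NSE]
{A Short Proof of Non-unique Ergodicity for the 2D Stochastic Navier--Stokes
Equations with Derivative of Space-Time White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"u and Zhu proved that the Navier--Stokes equations on $\T^2$ forced by
$(-\Delta)^{\fa/2}\dif B_t$, with $B$ a cylindrical Wiener process and
$\fa\in[0,\frac13)$, have infinitely many ergodic stationary solutions whose
distributions differ from $N(0,\frac12(-\Delta)^{\fa-1})$. We give a short,
self-contained proof. Every step of our convex integration scheme commutes with
time shifts, so the solutions are factors of the noise and one uniform random
phase. They are therefore stationary and ergodic by construction. No compactness
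argument is used, and no quantitative bound is propagated along the iteration
apart from the smallness of the stress. The solutions have moments of all
orders, and their distributions are not Gaussian for any mean and covariance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stochastic Navier--Stokes system on $\T^2=\R^2/\Z^2$
\begin{equation}\label{eq:NS}
\begin{aligned}
\dif u+\dv(u\otimes u)\,\dif t+\nabla p\,\dif t&=\Delta u\,\dif t+(-\Delta)^{\fa/2}\dif B_t,\\
\dv u&=0,
\end{aligned}
\end{equation}
where $\fa\in[0,\frac13)$ and $B$ is a two-sided cylindrical Wiener process on
the space of divergence-free $L^2$ fields of mean zero. Solutions are only
distributions in space, so the product $u\otimes u$ has to be renormalized.

For $\fa=0$ the Gaussian measure $N(0,\frac12(-\Delta)^{-1})$ is invariant. Da
Prato and Debussche \cite{DPD02} used it to solve \eqref{eq:NS} globally from
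almost every initial datum, and R.~Zhu and X.~Zhu \cite{ZZ17} removed the
exceptional set. Hairer and Rosati \cite{HR24} found an approach to global
existence that needs no invariant measure. Hairer and Zhao \cite{HZ24}
constructed invariant measures for other noises of the same regularity, provided
that their high frequencies are weak enough.

In larger classes of solutions uniqueness fails. This is shown by convex
integration, which was developed for fluids by De Lellis and Sz\'ekelyhidi
\cite{DLS09} and for the Navier--Stokes equations by Buckmaster and Vicol
\cite{BV19}. The case of space-time white noise is treated in \cite{HZZ23} in
dimension three and in \cite{LZ25} in dimension two; see \cite{DY26} for a
survey. Hofmanov\'a, Zhu and Zhu \cite{HZZ25} obtained non-unique ergodicity by
combining uniform moment bounds for such solutions with the Krylov--Bogoliubov
and Krein--Milman theorems. This strategy was applied to a singular SQG equation
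in \cite{HLZZ23}, and to \eqref{eq:NS} by L\"u and Zhu \cite{LZ24}. Our purpose
is to give a simpler proof of the main theorem of \cite{LZ24}, of which we know
no other proof.

\subsection{Main result}
We use the notions of solution of \cite{LZ24}. Let
\[
z(t)=\int_{-\infty}^te^{(t-s)(\Delta-I)}(-\Delta)^{\fa/2}\dif B_s,
\]
let $z^{:2:}$ be the Wick square of $z$ (see Section \ref{sec:prob}), and write
$f\odot g:=f\otimes g+g\otimes f$. Following \cite{DPD02}, equation
\eqref{eq:NS} is read as an equation for the divergence-free field $v=u-z$:
\begin{equation}\label{eq:v}
(\partial_t-\Delta)v+\dv\big(v\otimes v+v\odot z+z^{:2:}\big)+\nabla p=z .
\end{equation}

\begin{definition}\label{def:weak}
An analytically weak solution $((\Omega,\cF,(\cF_t)_{t\in\R},\bP),u,B)$ of
\eqref{eq:NS} consists of the following.

$(1)$ A probability space with a complete right-continuous filtration.

$(2)$ A cylindrical Wiener process $B$ as above, relative to $(\cF_t)$. That is,
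$B_t-B_s$ is $\cF_t$-measurable and independent of $\cF_s$ for $s\le t$.

$(3)$ A process $u$ such that $v=u-z$ is adapted and has paths in
$L^2_{\rm loc}(\R;L^2)\cap C(\R;W^{\frac13,\frac65})$. Here $z$ and $z^{:2:}$
have continuous paths in $C^{-\fa-\kappa}$ and $C^{-2\fa-\kappa}$ for small
$\kappa>0$.

$(4)$ It is required that, almost surely, for $s\le t$ and all smooth
divergence-free $\psi$,
\[
\langle v(t)-v(s),\psi\rangle=\int_s^t\big\langle\Delta v+z
-\dv(v\otimes v+v\odot z+z^{:2:}),\psi\big\rangle\,\dif r .
\]
\end{definition}

The pair $(v,B)$ is a random element of
\[
\cT:=\big(C(\R;W^{\frac13,\frac65})\cap L^2_{\rm loc}(\R;L^2)\big)\times C(\R;C^{-1-\kappa}),
\]
on which time acts by $S_h(v,B)=(v(\cdot+h),B(\cdot+h)-B(h))$.

\begin{definition}\label{def:stat}
An analytically weak solution is stationary if the law of $(u-z,B)$ is invariant
under $S_h$ for every $h\in\R$. It is ergodic if, in addition, this law gives
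mass $0$ or $1$ to each shift invariant Borel subset of $\cT$.
\end{definition}

The theorem below contains \cite[Theorem 1.5]{LZ24}.

\begin{theorem}\label{thm:main}
For every $\fa\in[0,\frac13)$, the system \eqref{eq:NS} has

$(1)$ infinitely many stationary solutions;

$(2)$ infinitely many ergodic stationary solutions.

\noindent More precisely, there are ergodic stationary solutions $u_k$,
$k\in\N$, of spatial mean zero, such that the laws of $u_k(0)$ are pairwise
different and none of them is Gaussian. In particular, none of them equals
$N(0,\frac12(-\Delta)^{\fa-1})$.
\end{theorem}

The proof differs from that of \cite{LZ24} in three ways.

First, we iterate within a class of stationary processes. The building blocks
are $1$-periodic in time, and we evaluate them at $t+\tau$, where $\tau$ is
uniform on $\R/\Z$ and independent of $B$. All other operations are causal and
commute with time shifts. The solution is thus a factor of an ergodic flow. This
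removes the tightness estimates, the Skorokhod representation, the passage to
the limit in the Wick product and the Krein--Milman argument.

Second, since no compactness is needed, the iteration can be qualitative. Of the
current iterate we only use that its moments are finite. Each step has two
parameters, chosen one after the other, and the new stress can be made as small
as we wish. There are no inductive $C^1$ bounds, no bounds on the growth of
moments, and no relations between the frequencies of different steps.

Third, we never mollify the velocity or the equation. We only mollify the
amplitudes, and we remove the singular product of each perturbation with $z$ by
solving one linear equation. This replaces the coupled paraproduct system of
\cite{LZ24}, its damping term and its commutator estimates.

Several ingredients are borrowed. Sending the singular terms to a linear
equation is an idea of \cite{HZZ23,LZ25}. The random time-dependent cutoff of
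Section \ref{sec:lin} is a variant of the one in \cite{LZ24}; see also
\cite{HR24}. Moments were brought into stochastic convex integration in
\cite{CDZ24,HZZ25}. Qualitative intermittent schemes are familiar in the
deterministic setting \cite{MS18,SS23}. The perturbation is built from the
intermittent jets of \cite{BCV22}, the temporal corrector of \cite{BV19}, and
the concentration in time of Cheskidov and Luo \cite{CL22,CL23} with its
corrector. Our jets have constant speed, as in \cite{LQZZ24,LT24}, whereas
\cite{LZ24} uses the accelerating jets of \cite{CL23}. We prove everything that
we need about them, and all their norms are read off from one formula,
\eqref{eq:size}. The only results we quote are textbook facts from Fourier
analysis and probability.

\begin{remark}
The solutions of \cite{LZ24} have some Sobolev and H\"older regularity beyond
Definition \ref{def:weak}, which serves there to prove tightness. It is not part
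of their main theorem, and we do not prove it. On the other hand, our solutions
are functions of $(B,\tau)$, and they have all moments finite (Theorem
\ref{thm:constr}).
\end{remark}

\noindent{\bf Organization of the paper.}
Section \ref{sec:prel} fixes the notation and the probability space. In Section
\ref{sec:lin} we decompose $z$ and solve the linear equation. Section
\ref{sec:constr} states the iteration step and derives the existence of
solutions from it. The step is proved in Section \ref{sec:iter}, and Theorem
\ref{thm:main} in Section \ref{sec:main}. The appendix recalls the construction
of $z^{:2:}$.

\section{Preliminaries}\label{sec:prel}

We write $A\lesssim A'$ if $A\le CA'$ for a deterministic constant $C$.
Throughout, we fix
\[
\fa<\beta_0<\beta<\tfrac13,\qquad X:=W^{\frac13,\frac65}.
\]

\subsection{Function spaces}
We denote by $W^{s,r}$ the Bessel potential spaces on $\T^2$ and by
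$B^\alpha_{r,\infty}$ the Besov spaces, taken as closures of $C^\infty$. For
$\alpha\notin\Z$ we put $C^\alpha=B^\alpha_{\infty,\infty}$, while $C^1$ and
$C^2$ have their classical meaning. A subscript $t$, as in $C_tE$, $L^q_tE$ or
$C^2_{t,x}$, always refers to the time interval $[0,1]$.

Let $\PH$ be the $L^2$-orthogonal projection onto the divergence-free fields of
mean zero. It is bounded on every $B^\alpha_{r,\infty}$, and on $W^{s,r}$ for
$1<r<\infty$. The following facts are standard; see \cite[Chapter 2]{BCD11} and
\cite[Appendix A]{MW17}.

\begin{lemma}\label{lem:besov}
$(1)$ The space $X\cap L^2$ contains continuously $B^\alpha_{6/5,\infty}$ if
$\alpha>\frac23$, and $C^\alpha$ if $\alpha>\frac13$.

$(2)$ Let $\alpha\in\R$, $\gamma\in[0,2]$ and $r\in[1,\infty]$. For $s\in(0,1]$,
\[
\|e^{s\Delta}f\|_{B^{\alpha+\gamma}_{r,\infty}}\lesssim s^{-\gamma/2}\|f\|_{B^\alpha_{r,\infty}},\qquad
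\|f-e^{s\Delta}f\|_{B^{\alpha-\gamma}_{r,\infty}}\lesssim s^{\gamma/2}\|f\|_{B^\alpha_{r,\infty}} .
\]
If $f$ has mean zero, the first bound holds for all $s>0$ with an additional
factor $e^{-s}$.

$(3)$ Since $0<\beta<\frac13$, the product of smooth fields extends to
$X\times C^{-\beta}$, with
\begin{equation}\label{eq:prod}
\|f\odot g\|_{B^{-\beta}_{6/5,\infty}}\le C_1\|f\|_X\|g\|_{C^{-\beta}} .
\end{equation}
\end{lemma}

\subsection{Anti-divergence operator}
For a vector field $f$ let $\cR f:=(\nabla+\nabla^T)\Delta^{-1}f$, where
$\Delta^{-1}$ annihilates constants. This matrix is symmetric, and
\begin{equation}\label{eq:R}
\PH\dv\cR f=\PH f,\qquad\|\cR f\|_{L^p}\lesssim\|f\|_{W^{-1,p}}\quad(1<p<\infty).
\end{equation}

\begin{lemma}\label{lem:osc}
Let $1<p<2$, $n\in\N$, $\phi\in C^1(\T^2)$, and let $f\in L^1(\T^2)$ have mean
zero. Then
\[
\Big|\int_{\T^2}\phi\,f(n\,\cdot)\Big|+\|\phi\,f(n\,\cdot)\|_{W^{-1,p}}
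\lesssim n^{-1}\|\phi\|_{C^1}\|f\|_{L^1}.
\]
\end{lemma}

\begin{proof}
The kernel of $\nabla\Delta^{-1}$ is $O(|x|^{-1})$ and so lies in $L^p$. Hence
$Q=\nabla\Delta^{-1}f$ satisfies $\|Q(n\,\cdot)\|_{L^p}=\|Q\|_{L^p}\lesssim\|f\|_{L^1}$.
Now use $n\phi f(n\,\cdot)=\dv(\phi\,Q(n\,\cdot))-\nabla\phi\cdot Q(n\,\cdot)$.
\end{proof}

\subsection{Probabilistic elements}\label{sec:prob}
Let $\Omega_0$ be the canonical space of $B$, with $B(0)=0$, and let $\T=\R/\Z$
carry Lebesgue measure. We work on the completed product $\Omega=\Omega_0\times\T$,
with coordinates $(B,\tau)$ and measure $\bP$. Let $(\cF_t)_{t\in\R}$ be the
usual augmentation of the filtration generated by $\tau$ and the increments of
$B$ up to time $t$. Items $(1)$ and $(2)$ of Definition \ref{def:weak} then
hold. The flow
\[
\theta_h(B,\tau):=\big(B(\cdot+h)-B(h),\,\tau+h\big),\qquad h\in\R,
\]
preserves $\bP$.

Let $E$ be a separable Banach space. A continuous $E$-valued process
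$(f(t))_{t\in\R}$ is called \emph{admissible} if it is adapted and, for each
$h\in\R$,
\begin{equation}\label{eq:equiv}
f(\cdot)\circ\theta_h=f(\cdot+h)\qquad\bP\text{-a.s.}
\end{equation}
For $m\in[1,\infty)$ we set
\[
\nn{f}_{C_tE,m}:=\big(\bE\|f\|_{C_tE}^m\big)^{1/m},\qquad
\nn{f}_{L^q_tE,m}:=\big(\bE\|f\|_{L^q_tE}^m\big)^{1/m}.
\]
By \eqref{eq:equiv}, these numbers do not change if $[0,1]$ is replaced by
another unit interval. We write $\cA(E)$ for the space of admissible processes
with $\nn{f}_{C_tE,m}<\infty$ for every $m$. It is complete for this family of
norms.

The process $t\mapsto t+\tau\in\T$ is adapted and satisfies \eqref{eq:equiv}.
Admissibility is preserved by continuous maps applied at each fixed time, and by
convolution in time with a kernel supported in $[0,\infty)$. By H\"older's
inequality, maps of polynomial growth also preserve the finiteness of all
moments. We use these remarks without further comment.

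Let $z_\varepsilon$ be a standard spatial mollification of $z$, and
$z_\varepsilon^{:2:}=z_\varepsilon\otimes z_\varepsilon-\bE[z_\varepsilon\otimes z_\varepsilon]$.
The next statement is classical (see \cite{DPD02} for $\fa=0$). We include a
proof in Appendix \ref{app}.

\begin{proposition}\label{prop:z}
For every $\gamma\in(\fa,\frac12)$ we have $z\in\cA(C^{-\gamma})$, and
$z_\varepsilon^{:2:}$ converges in $\cA(C^{-2\gamma})$ to a symmetric matrix
field $z^{:2:}$ as $\varepsilon\to0$.
\end{proposition}

\section{Decomposition of $z$ and estimate for the linear equation}\label{sec:lin}

We split $z$ into a function and a remainder that is small for all times and
almost all $\omega$. The linear equation containing the remainder is then solved
on the whole line by a Neumann series.

\begin{proposition}\label{prop:lin}
There is a decomposition $z=z^\flat+z^\sharp$, with $z^\flat\in\cA(L^2)$ and
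$z^\sharp\in\cA(C^{-\beta_0})$, such that $\|z^\sharp(t)\|_{C^{-\beta}}\le1$ for
all $t$ and the following holds. Let $Y$ be $B^{-\beta}_{6/5,\infty}$ or
$C^{-2\beta}$. For every matrix field $F\in\cA(Y)$ there is
$y=\cK F\in\cA(X\cap L^2)$ with $y=\PH y$,
\begin{equation}\label{eq:lin}
(\partial_t-\Delta)y+\PH\dv\big(y\odot z^\sharp+F\big)=0\quad\text{on }\R,
\end{equation}
and, for all $m\geq1$,
\begin{equation}\label{eq:K}
\nn{y}_{C_t(X\cap L^2),m}\lesssim\nn{F}_{C_tY,m}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\gamma\in(\frac53+\beta,2)$. Then $\gamma-1-\beta>\frac23$ and
$\gamma-1-2\beta>\frac13$. For both choices of $Y$, Lemma \ref{lem:besov} gives
\[
\|e^{s\Delta}\PH\dv F\|_{X\cap L^2}\lesssim s^{-\gamma/2}e^{-s}\|F\|_Y,\qquad s>0,
\]
and the right-hand side is integrable in $s$. Put
\[
\cI F(t):=-\int_0^\infty e^{s\Delta}\PH\dv F(t-s)\,\dif s .
\]
Since $\nn{F(\cdot-s)}_{C_tY,m}$ does not depend on $s$, Minkowski's inequality
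shows that the integral converges in $\cA(X\cap L^2)$, and that
\[
\nn{\cI F}_{C_t(X\cap L^2),m}\le C_2\nn{F}_{C_tY,m}
\]
with $C_2$ independent of $m$. Looking at each Fourier mode, we see that
$(\partial_t-\Delta)\cI F=-\PH\dv F$.

For a constant $M\geq1$ define
\[
s(t):=\big(M(1+\|z(t)\|_{C^{-\beta_0}})\big)^{-\frac2{\beta-\beta_0}},\qquad
z^\flat(t):=e^{s(t)\Delta}z(t),\qquad z^\sharp:=z-z^\flat .
\]
By Lemma \ref{lem:besov}(2),
\[
\|z^\flat(t)\|_{C^{1-\beta_0}}\lesssim s(t)^{-\frac12}\|z(t)\|_{C^{-\beta_0}},\qquad
\|z^\sharp(t)\|_{C^{-\beta}}\lesssim s(t)^{\frac{\beta-\beta_0}2}\|z(t)\|_{C^{-\beta_0}}\le M^{-1}.
\]
The first bound and Proposition \ref{prop:z} give $z^\flat\in\cA(C^{1-\beta_0})$,
hence $z^\flat\in\cA(L^2)$ and $z^\sharp\in\cA(C^{-\beta_0})$. By the second, we
can fix $M$ so that $\|z^\sharp(t)\|_{C^{-\beta}}\le\min\{1,(2C_1C_2)^{-1}\}$.
By \eqref{eq:prod}, the linear map $Ty:=\cI(y\odot z^\sharp)$ then has norm at
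most $\frac12$ for each of the norms of $\cA(X\cap L^2)$. So
$y:=\sum_{k\geq0}T^k\cI F$ satisfies \eqref{eq:K} and $y=Ty+\cI F$, which
implies \eqref{eq:lin}.
\end{proof}

\section{Analytic construction}\label{sec:constr}

A \emph{subsolution} is a pair $(v,R)$, where $v=\PH v\in\cA(X\cap L^2)$ and
$R\in\cA(L^1)$ is a symmetric matrix field, such that almost surely
\begin{equation}\label{eq:sub}
(\partial_t-\Delta)v+\PH\dv\big(v\otimes v+v\odot z+z^{:2:}\big)-z=\PH\dv R
\end{equation}
in the sense of distributions on $\R\times\T^2$. The following step is proved in
Section \ref{sec:iter}.

\begin{proposition}\label{prop:iter}
There is a constant $M_0$ with the following property. For every subsolution
$(v,R)$, every $m\geq1$ and every $\varepsilon>0$, there is a subsolution
$(v',R')$ such that
\begin{align}
\nn{v'-v}_{C_tX,m}+\nn{R'}_{L^1_tL^1,m+1}&\le\varepsilon,\label{eq:it1}\\
\nn{v'-v}_{L^2_tL^2,m}&\le M_0\nn{R}_{L^1_tL^1,m}^{1/2}+\varepsilon.\label{eq:it2}
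\end{align}
\end{proposition}

It yields solutions near any prescribed smooth periodic field.

\begin{theorem}\label{thm:constr}
Let $U\in C^\infty(\T\times\T^2;\R^2)$ satisfy $U=\PH U$, and set
$\bar v(t):=U(t+\tau,\cdot)$. For all $m\geq1$ and $\varepsilon>0$ there is
$v=\PH v\in\cA(X)$ such that $u=v+z$ is an analytically weak solution of
\eqref{eq:NS} and
\[
\nn{v-\bar v}_{C_tX,m}\le\varepsilon,\qquad
\nn{v}_{L^2_tL^2,k}<\infty\quad\text{for all }k\geq1 .
\]
\end{theorem}

\begin{proof}
We first find a subsolution close to $\bar v$. Let
$F:=z^{:2:}+\bar v\odot z^\sharp\in\cA(C^{-2\beta_0})$ and, for $s\in(0,1]$,
\[
v_0:=\bar v+\cK(F-e^{s\Delta}F),\qquad
R_0:=\cR\big((\partial_t-\Delta)\bar v-z\big)+v_0\otimes v_0+v_0\odot z^\flat+e^{s\Delta}F .
\]
Every term of $R_0$ is symmetric and lies in $\cA(L^1)$; note that
$\cR z\in\cA(C^{1-\beta})$. Equation \eqref{eq:lin} reads
\[
(\partial_t-\Delta)(v_0-\bar v)+\PH\dv\big(v_0\odot z^\sharp+z^{:2:}\big)=\PH\dv e^{s\Delta}F,
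\]
so $(v_0,R_0)$ is a subsolution. By \eqref{eq:K} and Lemma \ref{lem:besov}(2),
\[
\nn{v_0-\bar v}_{C_tX,m}\lesssim s^{\beta-\beta_0}\nn{F}_{C_tC^{-2\beta_0},m}.
\]
Fix $s$ so that the left-hand side is at most $\varepsilon/2$.

For $q\geq0$, let $(v_{q+1},R_{q+1})$ be given by Proposition \ref{prop:iter},
applied to $(v_q,R_q)$ with $m+q$ and $\varepsilon_q:=4^{-q-1}\varepsilon$. Then
\begin{align*}
\nn{v_{q+1}-v_q}_{C_tX,m+q}+\nn{R_{q+1}}_{L^1_tL^1,m+q+1}&\le\varepsilon_q&&(q\geq0),\\
\nn{v_{q+1}-v_q}_{L^2_tL^2,m+q}&\le M_0\varepsilon_{q-1}^{1/2}+\varepsilon_q&&(q\geq1).
\end{align*}
The right-hand sides are summable, and $\sum_q\varepsilon_q=\varepsilon/3$.
Hence $v_q$ converges in $\cA(X)$ and in each norm $\nn{\cdot}_{L^2_tL^2,k}$,
and the limit $v$ satisfies the stated bounds. By summability, almost surely and
for every compact interval $I$, we also have $v_q\to v$ in
$C(I;X)\cap L^2(I;L^2)$ and $R_q\to0$ in $L^1(I;L^1)$. Therefore
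$v_q\otimes v_q\to v\otimes v$ in $L^1(I;L^1)$, and by \eqref{eq:prod},
$v_q\odot z\to v\odot z$ in $C(I;B^{-\beta}_{6/5,\infty})$. It follows that $v$
solves \eqref{eq:sub} with $R=0$. As $v$ is continuous in time and $v$, $z$ have
mean zero, this is item $(4)$ of Definition \ref{def:weak}.
\end{proof}

\section{Detailed iteration -- proof of Proposition \ref{prop:iter}}\label{sec:iter}

We first choose a mollification scale $\ell$, and then a large integer $n$.
Implicit constants in this section do not depend on $(v,R)$, $m$, $\ell$ or $n$.

\subsection{Amplitudes}\label{sec:amp}
Take the directions $\xi_1=(1,0)$, $\xi_2=(0,1)$, $\xi_3=(1,1)$, $\xi_4=(1,-1)$
and the nonnegative functions
\[
\rho_1=(R_{22}-R_{11})_+,\qquad\rho_2=(R_{11}-R_{22})_+,\qquad
\rho_3=(-R_{12})_+,\qquad\rho_4=(R_{12})_+ .
\]
Then
\begin{equation}\label{eq:geom}
R+\sum_j\rho_j\,\xi_j\otimes\xi_j=\big(\max\{R_{11},R_{22}\}+|R_{12}|\big)\Id,
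\end{equation}
and $\PH\dv$ annihilates the right-hand side.

Let $\chi\in C_c^\infty((0,1)\times\R^2)$ be nonnegative with integral one. For
$\ell\in(0,1)$ define, by convolution in space and time,
\[
a_j:=\ell^{-3}\chi(\cdot/\ell)*\sqrt{\rho_j},\qquad
R_{mol}:=\sum_j(a_j^2-\rho_j)\,\xi_j\otimes\xi_j .
\]
Since $\sqrt{\rho_j}\in\cA(L^2)$ and $\chi$ is supported in positive times, the
$a_j$ are smooth and admissible, as are their derivatives. With
$\Lambda:=\|R\|_{L^1([-1,1];L^1)}$, Young's inequality gives
\begin{equation}\label{eq:a}
\|a_j\|_{L^2_tL^2}\lesssim\Lambda^{1/2},\qquad\|a_j\|_{C^2_{t,x}}\le C_\ell\Lambda^{1/2}.
\end{equation}
As $\ell\to0$, we have $a_j\to\sqrt{\rho_j}$ in $L^2_tL^2$ almost surely. So
$\|R_{mol}\|_{L^1_tL^1}$ tends to zero almost surely, and it is bounded by a
multiple of $\Lambda$. By dominated convergence we can fix $\ell$ with
\begin{equation}\label{eq:mol}
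\nn{R_{mol}}_{L^1_tL^1,m+1}\le\varepsilon/2 .
\end{equation}
The random variable $N:=1+\sum_j\|a_j\|_{C^2_{t,x}}$ is now fixed, and by
\eqref{eq:a} all its moments are finite.

\subsection{Building blocks}
Fix $\Phi\in C_c^\infty((0,1))$ such that $G:=\Phi'$ satisfies $\int G^2=1$. Let
$n\geq2$ be an integer. For $f\in C_c^\infty((0,1))$ and $k\in\N$ put
\[
f_{(k)}(s):=n^{k/2}\sum_{i\in\Z}f\big(n^k(ns-i)\big).
\]
This function has period $1/n$ and vanishes outside
$J_k:=(0,n^{-k-1})+\frac1n\Z$, a set of measure $n^{-k}$ in $\T$. Moreover,
\begin{equation}\label{eq:profile}
|f_{(k)}|\lesssim n^{k/2},\qquad(f_{(k)})'=n^{k+1}(f')_{(k)},\qquad\int_\T G_{(k)}^2=1 .
\end{equation}

Let $\xi=\xi_j$. We omit the index $j$ as long as it is fixed. We use
$\nabla^\perp=(\partial_2,-\partial_1)$, and $\xi^\perp$ is the rotation of $\xi$
by $\pi/2$. Thus $\nabla^\perp(\xi^\perp\cdot x)=\xi$ and
$\nabla^\perp(\xi\cdot x)=-\xi^\perp$. With
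\[
\mu:=n^{18},\qquad s_0:=t+\tau+\frac j{4n},\qquad
s_1:=\xi\cdot\big(x-\mu(t+\tau)\xi\big),\qquad s_2:=\xi^\perp\cdot x,
\]
we define
\begin{align*}
g&:=G_{(6)}(s_0),&h&:=\int_0^{s_0}\big(G_{(6)}^2(s)-1\big)\,\dif s,\\
W&:=G_{(13)}(s_1)\,G_{(15)}(s_2),&\Psi&:=n^{-16}G_{(13)}(s_1)\,\Phi_{(15)}(s_2).
\end{align*}
All four are smooth functions of $(t+\tau,x)\in\T\times\T^2$. The sets
$\{g_j\neq0\}$ are pairwise disjoint, because $n^{-6}<\frac14$. From
\eqref{eq:profile} we get
\begin{gather}
h'=g^2-1,\qquad|h|\le n^{-1},\qquad\int_0^1g^2\,\dif t=1,\label{eq:gh}\\
(\partial_t+\mu\,\xi\cdot\nabla)W=0,\qquad
\nabla^\perp\Psi=W\xi-n^{-2}(G')_{(13)}(s_1)\,\Phi_{(15)}(s_2)\,\xi^\perp.\label{eq:W}
\end{gather}
The map $x\mapsto(\xi\cdot x,\xi^\perp\cdot x)$ is a surjective endomorphism of
$\T^2$, so it preserves Lebesgue measure. Hence $\int_{\T^2}W^2\,\dif x=1$.
Since $W$ has period $1/n$ in both space variables, at each time
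\begin{equation}\label{eq:Wosc}
W^2-1=f(n\,\cdot)\quad\text{for some $f$ of mean zero with }\|f\|_{L^1}\le2 .
\end{equation}

\subsection{Construction of the perturbation}
For each $j$ let
\[
b:=a\,g\,W,\qquad c:=\mu^{-1}b^2-h\,\xi\cdot\nabla(a^2),
\]
and set
\[
w:=\sum_j\Big(\nabla^\perp(a_jg_j\Psi_j)+\PH(c_j\xi_j)\Big),\qquad
w^{(p)}:=\sum_jb_j\xi_j .
\]
Clearly $w=\PH w$. The first identity in \eqref{eq:W} gives
\[
\mu^{-1}\partial_t(b^2)+\xi\cdot\nabla(b^2)=\mu^{-1}W^2\partial_t(a^2g^2)+g^2W^2\,\xi\cdot\nabla(a^2).
\]
Together with $h'=g^2-1$, this yields the key identity
\begin{equation}\label{eq:key}
\partial_tc+\xi\cdot\nabla(b^2-a^2)=e,
\end{equation}
where
\[
e:=g^2(W^2-1)\,\xi\cdot\nabla(a^2)+\mu^{-1}W^2\partial_t(a^2g^2)-h\,\xi\cdot\nabla\partial_t(a^2).
\]
We have $\dv(f\,\xi\otimes\xi)=(\xi\cdot\nabla f)\xi$ for scalar $f$, and
$w^{(p)}\otimes w^{(p)}=\sum_jb_j^2\,\xi_j\otimes\xi_j$ by disjointness of the
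supports. Multiply \eqref{eq:key} by $\xi$, apply $\PH$, sum over $j$ and use
\eqref{eq:R}. We obtain
\begin{equation}\label{eq:w}
(\partial_t-\Delta)w+\PH\dv\Big(w\otimes w-\sum_ja_j^2\,\xi_j\otimes\xi_j\Big)=\PH\dv R_w,
\end{equation}
with the symmetric matrix
\begin{equation}\label{eq:Rw}
R_w:=w\otimes w-w^{(p)}\otimes w^{(p)}
+\cR\Big(-\Delta w+\sum_j\big(\nabla^\perp\partial_t(a_jg_j\Psi_j)+e_j\xi_j\big)\Big).
\end{equation}
At time $t$, the fields $w$ and $R_w$ are fixed continuous functions of $t+\tau$
and of the $a_j(t)$ and their derivatives. They are bounded by $C_nN^4$ in
$C_t(X\cap L^2)$ and $C_tL^1$ respectively. Thus $w\in\cA(X\cap L^2)$ and
$R_w\in\cA(L^1)$.

\subsection{Estimates of the perturbation}

\begin{lemma}\label{lem:w}
Almost surely,
\begin{align}
\|w\|_{C_tX}+\|w\|_{L^1_tL^2}+\|R_w\|_{L^1_tL^1}&\lesssim N^4n^{-1/2},\label{eq:w1}\\
\|w\|_{L^2_tL^2}&\lesssim\Lambda^{1/2}+N^2n^{-1/2}.\label{eq:w2}
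\end{align}
\end{lemma}

\begin{proof}
Say that a smooth function $f$ on $[0,1]\times\T^2$ has \emph{size $\alpha$} if it
vanishes outside $\{s_0\in J_6,\ s_1\in J_{13},\ s_2\in J_{15}\}$ and
\[
|f|+n^{-16}|\nabla f|\lesssim N^2n^\alpha .
\]
Such a function is nonzero only on a set of times of measure at most $n^{-6}$,
and at each time on a set of area at most $n^{-28}$. Interpolation between $L^r$
and $W^{1,r}$ therefore gives
\begin{equation}\label{eq:size}
\|f\|_{L^q_tW^{s,r}}\lesssim N^2n^{\alpha+16s-\frac6q-\frac{28}r},\qquad
0\le s\le1,\quad1\le q\le\infty,\quad1<r<\infty .
\end{equation}
Let $p:=\frac{56}{55}$, so that $\frac{28}p=\frac{55}2$. We need four cases of
\eqref{eq:size}:
\begin{equation}\label{eq:four}
\begin{aligned}
\|f\|_{L^2_tL^2}&\lesssim N^2n^{\alpha-17},&\qquad\|f\|_{C_tX}&\lesssim N^2n^{\alpha-18},\\
\|f\|_{L^1_tW^{1,p}}&\lesssim N^2n^{\alpha-17-\frac12},&\qquad\|f\|_{L^1_tL^p}&\lesssim N^2n^{\alpha-33-\frac12}.
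\end{aligned}
\end{equation}
By \eqref{eq:profile}, $|g|\lesssim n^3$, $|W|\lesssim n^{14}$ and
$|\Psi|\lesssim n^{-2}$. A space derivative costs at most a factor $n^{16}$. A
time derivative costs $n^7$ on $g$ and $\mu n^{14}=n^{32}$ on $\Psi$. Using
\eqref{eq:W} in the second line, we find the following sizes.
\begin{center}
\begin{tabular}{ll}
\toprule
function&size\\
\midrule
$b$&$3+14=17$\\
$\nabla^\perp(ag\Psi)-b\xi$&$3+14-2=15$\\
$\mu^{-1}b^2$&$34-18=16$\\
$\partial_t(ag\Psi)$&$3-2+32=33$\\
$\mu^{-1}W^2\partial_t(a^2g^2)$&$28+6+7-18=23$\\
\bottomrule
\end{tabular}
\end{center}
The two terms containing $h$ are bounded directly by \eqref{eq:gh}:
\begin{equation}\label{eq:hterms}
\|h\,\xi\cdot\nabla(a^2)\|_{C_tC^1}+\|h\,\xi\cdot\nabla\partial_t(a^2)\|_{C_tL^\infty}\lesssim N^2n^{-1}.
\end{equation}

\emph{The velocity.} The principal part $w^{(p)}$ is a sum of four terms of size
$17$. The difference $w-w^{(p)}$ is a sum of terms of size $15$, of projections
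by $\PH$ of terms of size $16$, and of the terms
$-\PH(h\,(\xi\cdot\nabla(a^2))\,\xi)$. By \eqref{eq:four} and \eqref{eq:hterms},
\begin{equation}\label{eq:wbounds}
\|w\|_{C_tX}+\|w-w^{(p)}\|_{L^2_tL^2}\lesssim N^2n^{-1},\quad
\|w\|_{L^1_tW^{1,p}}\lesssim N^2n^{-1/2},\quad
\|w^{(p)}\|_{L^2_tL^2}\lesssim N^2 .
\end{equation}
Since $W^{1,p}\subset L^2$, this gives the first two bounds in \eqref{eq:w1}.
For \eqref{eq:w2}, write
\[
\int_0^1\!\!\int_{\T^2}(b^2-a^2)\,\dif x\,\dif t
=\int_0^1g^2\int_{\T^2}a^2(W^2-1)\,\dif x\,\dif t+\int_0^1h'\,\|a\|_{L^2}^2\,\dif t .
\]
The first term is $O(N^2n^{-1})$ by Lemma \ref{lem:osc}, \eqref{eq:Wosc} and
\eqref{eq:gh}. So is the second, after an integration by parts. Hence
$\|b\|_{L^2_tL^2}\lesssim\Lambda^{1/2}+Nn^{-1/2}$ by \eqref{eq:a}, and
\eqref{eq:w2} follows from \eqref{eq:wbounds}.

\emph{The stress.} By \eqref{eq:wbounds} and the Cauchy--Schwarz inequality,
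\[
\|w\otimes w-w^{(p)}\otimes w^{(p)}\|_{L^1_tL^1}\lesssim N^4n^{-1}.
\]
By \eqref{eq:R}, the $L^1_tL^1$ norm of the last term in \eqref{eq:Rw} is at most
a constant times
\[
\|w\|_{L^1_tW^{1,p}}+\sum_j\|\partial_t(a_jg_j\Psi_j)\|_{L^1_tL^p}+\sum_j\|e_j\|_{L^1_tW^{-1,p}} .
\]
The first two terms are $O(N^2n^{-1/2})$, by \eqref{eq:wbounds} and by
\eqref{eq:four} with $\alpha=33$. Each of the three parts of $e$ is
$O(N^2n^{-1})$ in $L^1_tW^{-1,p}$. For the first, use Lemma \ref{lem:osc},
\eqref{eq:Wosc} and $\int_0^1g^2=1$. For the second, use \eqref{eq:four} with
$\alpha=23$. For the third, use \eqref{eq:hterms}. This proves \eqref{eq:w1}.
\end{proof}

\subsection{Definition and estimate of the new Reynolds stress}
By \eqref{eq:prod} and $\|z^\sharp\|_{C^{-\beta}}\le1$, we have
$w\odot z^\sharp\in\cA(B^{-\beta}_{6/5,\infty})$. Define
\[
y:=\cK(w\odot z^\sharp),\qquad v':=v+w+y,
\]
\[
R':=R_{mol}+R_w+(w+y)\odot(v+z^\flat)+w\odot y+y\otimes y .
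\]
Then $v'=\PH v'\in\cA(X\cap L^2)$, and $R'\in\cA(L^1)$ is symmetric. Equation
\eqref{eq:lin} reads
\[
(\partial_t-\Delta)y+\PH\dv\big((w+y)\odot z^\sharp\big)=0 .
\]
Add it to \eqref{eq:sub} and \eqref{eq:w}, and note that by \eqref{eq:geom}
\[
\PH\dv\Big(R+\sum_ja_j^2\,\xi_j\otimes\xi_j\Big)=\PH\dv R_{mol}.
\]
Expanding $v'\otimes v'+v'\odot z$, we see that $(v',R')$ is a subsolution.

Now let $n\to\infty$, with $v$, $\ell$ and $N$ fixed. For every $k\geq1$, the
bounds \eqref{eq:K}, \eqref{eq:prod} and \eqref{eq:w1} give
\[
\nn{y}_{C_t(X\cap L^2),k}\lesssim\nn{w}_{C_tX,k}\to0,\qquad
\nn{w}_{L^1_tL^2,k}+\nn{R_w}_{L^1_tL^1,k}\to0 .
\]
Moreover,
\[
\|R'-R_{mol}\|_{L^1_tL^1}\lesssim\|R_w\|_{L^1_tL^1}
+\big(\|w\|_{L^1_tL^2}+\|y\|_{C_tL^2}\big)\big(\|v+z^\flat\|_{C_tL^2}+\|y\|_{C_tL^2}\big).
\]
As $v+z^\flat\in\cA(L^2)$, the right-hand side tends to zero in every
$L^k(\Omega)$ by H\"older's inequality. With \eqref{eq:mol}, this proves
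\eqref{eq:it1} for large $n$. Finally,
\[
\|\Lambda^{1/2}\|_{L^m(\Omega)}\le\|\Lambda\|_{L^m(\Omega)}^{1/2}\le\big(2\nn{R}_{L^1_tL^1,m}\big)^{1/2},
\]
so \eqref{eq:w2} and the bound on $y$ give \eqref{eq:it2} for large $n$.
Proposition \ref{prop:iter} is proved.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{theorem}\label{thm:erg}
Every solution given by Theorem \ref{thm:constr} is stationary and ergodic.
\end{theorem}

\begin{proof}
By \eqref{eq:equiv}, for each $h$ we have $S_h(v,B)=(v,B)\circ\theta_h$ almost
surely. Since $\theta_h$ preserves $\bP$, the solution is stationary.

Let $A\subset\cT$ be Borel and shift invariant, and let $\Gamma=\{(v,B)\in A\}$.
For each $h$, the events $\theta_h^{-1}\Gamma$ and $\Gamma$ agree up to a null
set. The map $\theta_1$ fixes $\tau$. On $\Omega_0$ it shifts the i.i.d.\
sequence $(B(i+\cdot)-B(i))|_{[0,1]}$, $i\in\Z$, and this shift is ergodic. By
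Fubini's theorem, almost every section of $\Gamma$ at fixed $\tau$ has
probability $0$ or $1$. In other words, $\mathbf{1}_\Gamma=f(\tau)$ almost
surely for a measurable $f$. Invariance under $\theta_h$ now says that
$f(\cdot+h)=f$ almost everywhere, for each $h$. Thus $f$ is almost everywhere
constant, and $\bP(\Gamma)\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi(x)=(0,\sqrt2\sin2\pi x_1)$, so that $\varphi=\PH\varphi$ and
$\|\varphi\|_{L^2}=1$. For $k\in\N$, let $u_k=v_k+z$ be given by Theorem
\ref{thm:constr} with
\[
U(t,x)=k\cos(2\pi t)\,\varphi(x),\qquad m=\varepsilon=1 .
\]
By Theorem \ref{thm:erg}, $u_k$ is an ergodic stationary solution. The random
variable $\zeta_k:=\langle u_k(0),\varphi\rangle$ satisfies
\[
\bE|\zeta_k-k\cos2\pi\tau|\le\|\varphi\|_{L^6}\,\bE\|v_k(0)-k\cos(2\pi\tau)\varphi\|_{L^{6/5}}
+\bE|\langle z(0),\varphi\rangle|\le C,
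\]
with $C$ independent of $k$. Hence $\zeta_k/k\to\cos2\pi\tau$ in $L^1(\Omega)$.

A limit in law of Gaussian variables is Gaussian, possibly degenerate. The
variable $\cos2\pi\tau$ is bounded and not constant, so it is not Gaussian. It
follows that $\zeta_k$, and therefore $u_k(0)$, is not Gaussian for all large
$k$. Furthermore, $\bE|\zeta_k|$ is finite and tends to infinity. Along a
subsequence, the laws of $u_k(0)$ are thus non-Gaussian and pairwise different.
The laws of $(u_k-z,B)$ are then pairwise different as well, because $z$ is a
measurable function of $B$. This proves $(2)$, hence $(1)$, and the remaining
assertions.
\end{proof}

\appendix
\section{The stochastic objects}\label{app}

We prove Proposition \ref{prop:z} by the usual argument, as presented for
instance in \cite{MWX17}. For $k\in\Z^2\setminus\{0\}$ let
$\lambda_k=1+4\pi^2|k|^2$. The Fourier coefficients of $z$ are
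\[
\hat z(t,k)=|2\pi k|^\fa\int_0^\infty\lambda_ke^{-\lambda_ks}\big(\hat B(t,k)-\hat B(t-s,k)\big)\,\dif s .
\]
This formula shows that they are admissible. They are centred Gaussian, with
$\bE[\hat z(t,k)\otimes\hat z(s,k')]=\mathbf{1}_{k+k'=0}\,C_k(t-s)$, where
\[
C_k(t)=\frac{|2\pi k|^{2\fa}}{2\lambda_k}\,e^{-\lambda_k|t|}\,\frac{k^\perp\otimes k^\perp}{|k|^2}.
\]
For fixed $\varepsilon$, the fields $z_\varepsilon$ and $z_\varepsilon^{:2:}$ are
smooth in space, admissible, and have all moments.

Choose $\delta>0$ with $\sigma:=\fa+2\delta<\gamma$. Then
\[
|C_k(t)|\lesssim|k|^{2\fa-2},\qquad|C_k(t)-C_k(0)|\lesssim|t|^\delta|k|^{2\fa+2\delta-2}.
\]
The Fourier multiplier of the mollifier is bounded, and it differs from $1$ by
$O((\varepsilon|k|)^\delta)$. For $\varepsilon'\le\varepsilon$ let
$f_1=z_\varepsilon-z_{\varepsilon'}$ and
$f_2=z_\varepsilon^{:2:}-z_{\varepsilon'}^{:2:}$, and let $\Delta_j$ be the
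Littlewood--Paley blocks. For $i=1,2$, Wick's formula gives
\begin{align*}
\bE|\Delta_jf_i(t,x)|^2+\frac{\bE|\Delta_j(f_i(t)-f_i(s))(x)|^2}{|t-s|^\delta}
&\lesssim\varepsilon^{2\delta}\sum_{|k|\lesssim2^j}\ \sum_{k_1+\dots+k_i=k}\ \prod_{l=1}^i|k_l|^{2\sigma-2}
\lesssim\varepsilon^{2\delta}2^{2i\sigma j}.
\end{align*}
Here all $k_l$ are nonzero, and we used that for $0<\sigma<\frac12$
\[
\sum_{k_1+k_2=k}|k_1|^{2\sigma-2}|k_2|^{2\sigma-2}\lesssim(1+|k|)^{4\sigma-2}.
\]
On a fixed Wiener chaos all $L^m(\Omega)$ norms, $2\le m<\infty$, are
equivalent. Fix $\sigma'\in(\sigma,\gamma)$. For large $m$ we have
$B^{-i\sigma'}_{m,m}\subset C^{-i\gamma}$, and summing over $j$ yields
\[
\bE\|f_i(t)\|_{C^{-i\gamma}}^m\lesssim\varepsilon^{m\delta},\qquad
\bE\|f_i(t)-f_i(s)\|_{C^{-i\gamma}}^m\lesssim\varepsilon^{m\delta}|t-s|^{m\delta/2}.
\]
By Kolmogorov's continuity theorem,
$\nn{f_i}_{C_tC^{-i\gamma},m}\lesssim\varepsilon^\delta$ for all large $m$. Hence
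$z_\varepsilon$ and $z_\varepsilon^{:2:}$ are Cauchy in $\cA(C^{-\gamma})$ and
$\cA(C^{-2\gamma})$ respectively, which proves the proposition.\qed

\end{document}
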